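\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\mathbin{\varepsilon}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\begin{document}

\title[Failure of the stereotype approximation property]{Failure of the stereotype approximation property through the Schwartz $\varepsilon$-product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
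Viewing the space of operators on a Fr\'echet space as an $\varepsilon$-product, we construct elements of completions of its dual which vanish on finite rank operators but not on the identity. We obtain a Fr\'echet--Schwartz space which has the approximation property and fails the stereotype approximation property. This answers negatively the question, left open in Akbarov's theory of stereotype spaces, whether the two properties coincide. A second construction works in every nuclear K\"othe space with a continuous norm. It gives a closed subspace and a quotient which fail the strict approximation property of Schwartz and the bornological approximation property of Kriegl and Michor. In particular, the space $s$ has a closed subspace without the bounded approximation property. The Fr\'echet spaces all of whose closed nuclear subspaces have the bounded approximation property are exactly the Banach spaces and their products with $\C^{\N}$.
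\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Grothendieck's memoir \cite{Gr}, the approximation property has been both a statement about operators and a statement about tensor products. In the language of Schwartz \cite{Sc}, the operators on a Fr\'echet space $E$ form the $\varepsilon$-product $E'_c\eps E$, and the property says that the algebraic tensor product is dense in it.

To obtain a closed category of locally convex spaces, one usually has to refine the topology of this space of operators or, dually, to complete its dual. This is done in the convenient setting of Kriegl and Michor \cite{KM}, in the stereotype spaces of Akbarov \cite{Ak03}, and in the $k$-reflexive spaces of Dabrowski and Kerjean \cite{DK}. Density has then to be examined again. Akbarov calls density for the refined topology the \emph{stereotype approximation property}. It is better behaved than the classical property, since it passes to spaces of operators and to both stereotype tensor products \cite{Ak03}. It is formally stronger, and it has to be verified separately even for standard spaces \cite{Ak18}. To our knowledge, it has remained open whether the two properties coincide for stereotype spaces.

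The known counterexamples do not decide this question. The Banach spaces of Enflo \cite{En} and Davie \cite{Da} fail both properties. The nuclear Fr\'echet spaces of Dubinsky \cite{Du} and Vogt \cite{Vo}, and the quotients of Dubinsky and Vogt \cite{DV}, have the approximation property and fail its bounded version. But this only says that the identity is not the limit of an equicontinuous family of finite rank operators. It could still be reached by iterating such limits.

Our aim is to show that the two properties differ. The guiding idea comes from \cite{DK}, where this problem is not considered. There, the tensor product is obtained from the dual of an $\varepsilon$-product by a completion which adds closed absolutely convex covers of compact sets, one ordinal step at a time. An element added in this way is a linear form on operators which is continuous on compact sets, and which need not be continuous. The approximation property only constrains continuous forms. We therefore look in such a completion for a form which vanishes on finite rank operators and takes the value $1$ on the identity. We call it a \emph{ghost form}. One such form excludes all iterated bounded approximations at once.

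The first part of the paper solves the problem. Section \ref{sec:prelim} relates ghost forms to the various approximation properties. In section \ref{sec:schwartz} we build a Fr\'echet--Schwartz space with the approximation property and with a ghost form which appears at the first step of the completion. This space and its strong dual fail the stereotype approximation property (Theorem \ref{thm:main}).

The second part deals with nuclear spaces, which always have the approximation property. We show that every nuclear Fr\'echet space of infinite dimension with a basis and a continuous norm has a closed subspace and a quotient carrying a ghost form (Theorem \ref{thm:nuclear}). These spaces fail the strict approximation property of \cite{Sc} and the bornological approximation property of \cite{KM}, hence also the bounded one. The examples of \cite{Du,Vo} rest on Pe\l czy\'nski's observation that a space with a continuous norm and the bounded approximation property is countably normed. That argument cannot apply to a subspace of $s$, and we know of no earlier closed subspace of $s$ without the bounded approximation property. Corollary \ref{cor:char} determines all the Fr\'echet spaces which contain such a nuclear subspace.

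\subsection{A first look at the constructions}

A continuous operator $T$ satisfies estimates $\|T\xi\|_n\le C_n\|\xi\|_{m(n)}$. A continuous form on operators uses only one target seminorm, fixed in advance. A ghost form is allowed to choose the target seminorms after looking at $m$, and both constructions exploit this freedom.

In the first one, the ghost form is a limit of averaged traces. This device is due to Enflo, and the vectors and cancellation estimates are those of Davie. What we add is a family of weights with a large jump, placed at a level which moves slowly up and down. Each level receives infinitely many jumps, and this restores the approximation property. The difference of two consecutive traces stays small, because it can be estimated either below the jump or above it, according to the value of $m(0)$.

In the second one, the ghost form is a limit of diagonal entries along the rays of a graph. The seminorms force operators to almost preserve a few subspaces, and so to have almost equal diagonal entries at adjacent vertices. Restricting endomorphisms by several subspaces is classical in linear algebra \cite{Br}, and finite dimensional systems of norms were used in nuclear spaces by Mityagin and Zobin \cite{MZ}. Here a given ray only constrains the operators with suitable $m$. We use countably many rays and join them by bridges, which make the limit independent of the ray.

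\part{A Schwartz space without stereotype approximation}

\section{Preliminaries}\label{sec:prelim}

All spaces are complex and separated, and $\N$ contains $0$. We refer to \cite{Ja,MV} for the general theory. A Fr\'echet space $E$ comes with an increasing fundamental sequence of seminorms $(\|\cdot\|_n)_{n\ge0}$. For $\varphi\in E'$ we write $\|\varphi\|_n^*=\sup\{|\varphi(\xi)|:\|\xi\|_n\le1\}\in[0,\infty]$.

\subsection{Reminder on operators and the $\varepsilon$-product}

We write $L(E)$ for the continuous operators on $E$, and $F(E)$ for those of finite rank. The index $c$ denotes uniform convergence on absolutely convex compact sets, so that $E'_c$ is the Arens dual. The product $X\eps Y$ is the space of continuous linear maps $X'_c\to Y$, with uniform convergence on equicontinuous sets. It is symmetric in $X$ and $Y$ \cite{Sc}. For a Fr\'echet space one has $(E'_c)'_c=E$, and hence topological isomorphisms
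\begin{equation}\label{eq:transp}
L_c(E)=E'_c\eps E\simeq E\eps E'_c=L_c(E'_c).
\end{equation}
The middle one is transposition. It preserves the identity and the finite rank operators.

\begin{definition}
A \emph{control} is a pair $(m,C)$ of non-decreasing sequences, with $m(n)\ge n$ an integer and $C_n\ge1$. We set
\[
H(m,C)=\{T\in L(E):\ \|T\xi\|_n\le C_n\|\xi\|_{m(n)}\text{ for all }n\text{ and }\xi\}.
\]
\end{definition}

These sets are bounded in $L_c(E)$. By the Banach--Steinhaus theorem, every bounded subset of $L_c(E)$ lies in one of them.

A tensor $u=\sum_i\xi_i\otimes\varphi_i\in E\otimes E'$ acts on operators by $\langle u,T\rangle=\sum_i\varphi_i(T\xi_i)$. This form is continuous for pointwise convergence. As in \cite{DK}, $E\otimes_\gamma E'_c$ denotes the tensor product which linearizes the bilinear maps that are hypocontinuous for absolutely convex compact sets.

\begin{lemma}\label{lem:tensor}
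If $E$ is a Fr\'echet--Montel space, the dual of $E\otimes_\gamma E'_c$ is $L(E)$, and its topology is that of uniform convergence on the sets $H(m,C)$.
\end{lemma}

\begin{proof}
Since $(E'_c)'=E$, a separately continuous bilinear form on $E\times E'_c$ can be written $(\xi,\varphi)\mapsto\varphi(T\xi)$ with $T$ linear. The absolutely convex compact subsets of $E'_c$ generate the equicontinuous bornology. So a family $H$ of such forms is equihypocontinuous exactly when $H$ is an equicontinuous set of operators and $H(K)$ is relatively compact for each compact set $K$. In a Montel space the second condition follows from the first. Finally, a locally convex topology is the topology of uniform convergence on the equicontinuous subsets of the dual.
\end{proof}

\subsection{Reminder on approximation properties}

We recall some terminology from \cite{Ak03,Ak16}. A subset $D$ of a locally convex space $X$ is \emph{capacious} if each totally bounded set is covered by finitely many translates of $D$. The space is \emph{pseudosaturated} if every closed absolutely convex capacious set is a neighbourhood of $0$. The \emph{pseudosaturation} $X^\vartriangle$ is $X$ with the coarsest pseudosaturated topology finer than the given one. A space is \emph{stereotype} if it is pseudosaturated and its closed totally bounded sets are compact. Every complete barrelled space is stereotype. For a stereotype space $E$, the stereotype space of operators is $L_c(E)^\vartriangle$.

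Following \cite{Sc}, a set is \emph{quasi-closed} if it contains the closure of each of its bounded subsets.

\begin{definition}
Let $E$ be a complete barrelled space. It has:
\begin{itemize}
\item the \emph{approximation property} if $\id$ is adherent to $F(E)$ in $L_c(E)$;
\item the \emph{bounded} approximation property if $\id$ is the pointwise limit of an equicontinuous net in $F(E)$;
\item the \emph{strict} approximation property \cite{Sc} if $\id$ lies in every quasi-closed subset of $L_c(E)$ containing $F(E)$;
\item the \emph{stereotype} approximation property \cite{Ak03} if $F(E)$ is dense in $L_c(E)^\vartriangle$.
\end{itemize}
A Fr\'echet space has the \emph{bornological} approximation property \cite{KM} if $F(E)$ is dense in the bornological space associated with $L_c(E)$.
\end{definition}

The bounded property implies the strict one, since pointwise and compact convergence agree on equicontinuous sets.

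\subsection{Ghost forms}

\begin{definition}
A \emph{ghost form} on a Fr\'echet space $E$ is a linear form $\tau$ on $L(E)$ such that:
\begin{enumerate}
\item $\tau(\id)=1$ and $\tau$ vanishes on $F(E)$;
\item on each set $H(m,C)$, $\tau$ is a uniform limit of tensors.
\end{enumerate}
It is \emph{sequential} if a single sequence of tensors converges to $\tau$ uniformly on every $H(m,C)$.
\end{definition}

\begin{remark}\label{rem:kernel}
Suppose that $E$ is Montel. By Lemma \ref{lem:tensor}, condition (2) says that $\tau$ belongs to the completion of $E\otimes_\gamma E'_c$. The canonical map from this completion to $E\eps E'_c$ evaluates a form on rank one operators. A ghost form is therefore a non-zero element of its kernel.
\end{remark}

\begin{proposition}\label{prop:ghost}
Let $E$ be a Fr\'echet space with a ghost form $\tau$.
\begin{enumerate}
\item $E$ fails the bounded, the strict and the bornological approximation properties.
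\item If $\tau$ is sequential, $E$ fails the stereotype approximation property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On each $H(m,C)$, the form $\tau$ is bounded and continuous for pointwise convergence. Being bounded on bounded sets, it is continuous on the associated bornological space, so $\id$ is not adherent to $F(E)$ there. If $T$ is adherent to a bounded set $B\subset\ker\tau$, then $B\cup\{T\}$ lies in some $H(m,C)$, and so $\tau(T)=0$. Thus $\ker\tau$ is a quasi-closed set which contains $F(E)$ and not $\id$.

(2) Let the tensors $\beta_k$ converge to $\tau$ uniformly on each $H(m,C)$, and put
\[
D=\{T\in L(E):\ |\langle\beta_k,T\rangle|\le1\text{ for all }k\}.
\]
This set is absolutely convex and closed in $L_c(E)$, hence in $L_c(E)^\vartriangle$. Let $A$ be totally bounded in $L_c(E)^\vartriangle$. It is bounded in $L_c(E)$, so it lies in some $H(m,C)$. The sequences $(\langle\beta_k,T\rangle)_k$, $T\in A$, are then uniformly bounded and uniformly convergent. They form a totally bounded subset of $\ell^\infty$, so finitely many translates of $D$ cover $A$. Hence $D$ is capacious, and it is a neighbourhood of $0$ in $L_c(E)^\vartriangle$. Since $|\tau|\le1$ on $D$, the kernel of $\tau$ is a closed hyperplane of $L_c(E)^\vartriangle$ containing $F(E)$.
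\end{proof}

\section{Davie's vectors with oscillating weights}\label{sec:schwartz}

For $k\ge0$ put $d_k=2^k$ and $G_k=\Z/3d_k\Z$. The following lemma is due to Davie \cite{Da}. Its proof is recalled in the appendix.

\begin{lemma}\label{lem:davie}
There is a constant $c$ with the following properties. The characters of $G_k$ can be listed as $\chi^k_j$ $(1\le j\le d_k)$ and $\psi^k_j$ $(1\le j\le 2d_k)$ so that
\begin{equation}\label{eq:D1}
\Big|2\sum_{j=1}^{d_k}\chi^k_j(g)-\sum_{j=1}^{2d_k}\psi^k_j(g)\Big|\le c\sqrt{(k+1)d_k}\qquad(g\in G_k).
\end{equation}
For $k\ge1$ there are signs $\theta^k_j\in\{-1,1\}$ such that
\begin{equation}\label{eq:D2}
\Big|\sum_{j=1}^{d_k}\theta^k_j\chi^k_j(g)\psi^{k-1}_j(h)\Big|\le c\sqrt{(k+1)d_k}\qquad(g\in G_k,\ h\in G_{k-1}).
\end{equation}
\end{lemma}

\subsection{The space and its approximation property}

Let $(p_k)_{k\ge0}$ be the sequence
\[
0,1,0,1,2,1,0,1,2,3,2,1,0,\dots
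\]
We only use that $|p_{k+1}-p_k|\le1$ and that each $n\in\N$ occurs infinitely often. Define the weights
\[
w_n(k)=\begin{cases}(k+1)^n&\text{if }n\le p_k,\\ 4^k(k+1)^n&\text{if }n>p_k.\end{cases}
\]
Thus $w_0=1$ and
\begin{equation}\label{eq:weights}
w_{n+1}(k)\ge(k+1)w_n(k)\ \text{ for all }k,\qquad w_{n+1}(k)\ge4^kw_n(k)\ \text{ if }p_k=n.
\end{equation}
For a function $\xi$ on the disjoint union $G$ of the groups $G_k$, put
\[
|\xi|_k=\max_{g\in G_k}|\xi(g)|,\qquad\|\xi\|_n=\sup_kw_n(k)|\xi|_k.
\]
The functions for which all these norms are finite form a Fr\'echet space.

\begin{definition}
For $k\ge1$ and $1\le j\le d_k$, let $e^k_j$ be the function equal to $\psi^{k-1}_j$ on $G_{k-1}$, to $\theta^k_j\chi^k_j$ on $G_k$, and to $0$ elsewhere. We call $E$ the closed linear span of the $e^k_j$ in this Fr\'echet space.
\end{definition}

For $\xi\in E$ we have two formulas for the same continuous linear form:
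\begin{equation}\label{eq:coef}
a^k_j(\xi):=\frac1{|G_k|}\sum_{g\in G_k}\theta^k_j\overline{\chi^k_j(g)}\,\xi(g)
=\frac1{|G_{k-1}|}\sum_{g\in G_{k-1}}\overline{\psi^{k-1}_j(g)}\,\xi(g).
\end{equation}
Indeed, by orthogonality of characters, both sides give the coefficient of $e^k_j$ in a finite linear combination, and these combinations are dense. Note that $|a^k_j(\xi)|\le|\xi|_k$.

\begin{proposition}\label{prop:AP}
For every $n$ and $\delta>0$ there is $P\in F(E)$, continuous for $\|\cdot\|_0$, such that
\[
\|\xi-P\xi\|_n\le\delta\|\xi\|_{n+1}\qquad(\xi\in E).
\]
Consequently $E$ is a Schwartz space with the approximation property.
\end{proposition}

\begin{proof}
For $K\ge1$ let $P_K\xi=\sum_{k=1}^K\sum_ja^k_j(\xi)e^k_j$. The only vectors which do not vanish on $G_k$ are among the $e^k_j$ and $e^{k+1}_j$. So $P_K\xi$ agrees with $\xi$ on $G_k$ for $k<K$, first for finite combinations and then for all $\xi\in E$. It vanishes on $G_k$ for $k>K$. On $G_K$ it is bounded by $d_K|\xi|_K$. If $p_K=n$, then \eqref{eq:weights} gives
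\[
\|\xi-P_K\xi\|_n\le\max\Big(\frac{1+2^K}{4^K},\frac1{K+2}\Big)\|\xi\|_{n+1}.
\]
There are arbitrarily large $K$ with $p_K=n$, which proves the first claim. It follows that the unit ball of $\|\cdot\|_{n+1}$ is precompact for $\|\cdot\|_n$, so $E$ is a Schwartz space. Since a compact set is bounded for $\|\cdot\|_{n+1}$, the identity is adherent to $F(E)$ in $L_c(E)$.
\end{proof}

\subsection{A sequential ghost form}

For $k\ge1$ consider the averaged trace
\[
\beta_k=\frac1{d_k}\sum_{j=1}^{d_k}e^k_j\otimes a^k_j\in E\otimes E'.
\]

\begin{lemma}\label{lem:key}
Let $(m,C)$ be a control, and put $q=m(0)$ and $M=m(q+1)$. For all $T\in H(m,C)$ and $k\ge1$,
\[
|\langle\beta_{k+1}-\beta_k,T\rangle|\le4c\,C_{q+1}(k+2)^{M+1}2^{-k/2}.
\]
\end{lemma}

\begin{proof}
\step{1}{Davie's identity.}
For $g\in G_k$ define
\[
\zeta_g=\frac1{2d_k}\sum_{j=1}^{2d_k}\overline{\psi^k_j(g)}\,e^{k+1}_j-\frac1{d_k}\sum_{j=1}^{d_k}\theta^k_j\overline{\chi^k_j(g)}\,e^k_j\in E.
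\]
We use the second formula of \eqref{eq:coef} for $a^{k+1}_j$ and the first one for $a^k_j$. This gives
\begin{equation}\label{eq:identity}
\langle\beta_{k+1}-\beta_k,T\rangle=\frac1{|G_k|}\sum_{g\in G_k}(T\zeta_g)(g).
\end{equation}
The function $\zeta_g$ is supported by $G_{k-1}\cup G_k\cup G_{k+1}$, and
\[
\zeta_g(h)=\begin{cases}
-\dfrac1{d_k}\sum_j\theta^k_j\chi^k_j(-g)\psi^{k-1}_j(h)&(h\in G_{k-1}),\\[3mm]
\dfrac1{2d_k}\Big(\sum_j\psi^k_j(h-g)-2\sum_j\chi^k_j(h-g)\Big)&(h\in G_k),\\[3mm]
\dfrac1{2d_k}\sum_j\theta^{k+1}_j\chi^{k+1}_j(h)\psi^k_j(-g)&(h\in G_{k+1}).
\end{cases}
\]
By \eqref{eq:D1} and \eqref{eq:D2}, it is bounded everywhere by $\rho_k:=c(k+2)2^{-k/2}$.

\step{2}{The estimate below the jump.}
Assume $p_k>q$. Then $p_i\ge q$ for $i=k-1,k,k+1$, so $w_q(i)\le(k+2)^q$ for these three indices. Hence
\[
|(T\zeta_g)(g)|\le\|T\zeta_g\|_0\le C_0\|\zeta_g\|_q\le C_0(k+2)^q\rho_k.
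\]

\step{3}{The estimate above the jump.}
Assume $p_k\le q$. Then $w_{q+1}(k)\ge4^k$. For $i=k-1,k,k+1$ we always have $w_M(i)\le4^{k+1}(k+2)^M$. Hence
\[
|(T\zeta_g)(g)|\le4^{-k}\|T\zeta_g\|_{q+1}\le4^{-k}C_{q+1}\|\zeta_g\|_M\le4C_{q+1}(k+2)^M\rho_k.
\]
Since $q\le M$ and $C_0\le C_{q+1}$, the last bound holds in both cases, and \eqref{eq:identity} concludes.
\end{proof}

We can now answer the question on the stereotype approximation property.

\begin{theorem}\label{thm:main}
The Fr\'echet--Schwartz space $E$ carries a sequential ghost form. Both $E$ and its strong dual are stereotype spaces which have the approximation property and fail the stereotype approximation property.
\end{theorem}

\begin{proof}
The bounds of Lemma \ref{lem:key} are summable in $k$. So
\[
\tau(T)=\lim_k\langle\beta_k,T\rangle
\]
exists for every $T\in L(E)$, uniformly on each $H(m,C)$. Since $a^k_j(e^k_j)=1$, we have $\tau(\id)=1$.

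Let $T=\varphi(\cdot)\eta$ with $\varphi\in E'$ and $\eta\in E$, and choose $q$ with $\|\varphi\|^*_q<\infty$. If $p_k>q$, then $p_{k-1}\ge q$ and so $\|e^k_j\|_q\le(k+1)^q$. Moreover $|a^k_j(\eta)|\le(k+1)^{-q-1}\|\eta\|_{q+1}$. Therefore
\[
|\langle\beta_k,T\rangle|\le\frac{\|\varphi\|^*_q\|\eta\|_{q+1}}{k+1}
\]
for infinitely many $k$, and $\tau(T)=0$. Thus $\tau$ is a sequential ghost form. Propositions \ref{prop:AP} and \ref{prop:ghost} give the statement for $E$.

As $E$ is a Fr\'echet--Montel space, its strong dual is $E'_c$, and it is complete and barrelled. The isomorphism \eqref{eq:transp} is also an isomorphism between the pseudosaturations. It transfers both statements to $E'_c$.
\end{proof}

Recall that the $k$-quasi-completion of \cite{DK} is the smallest subspace of the completion which contains the given space and in which compact sets have complete closed absolutely convex covers.

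\begin{corollary}
Although $E$ and $E'_c$ have the approximation property, the canonical map from the $k$-quasi-completion of $E\otimes_\gamma E'_c$ to $E\eps E'_c$ is not injective.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:tensor} and \ref{lem:key}, the tensors $u_k=2^{k/4}(\beta_{k+1}-\beta_k)$ tend to $0$ in $E\otimes_\gamma E'_c$. Together with $0$ they form a compact set. The element $\tau-\beta_1=\sum_k2^{-k/4}u_k$ lies in a multiple of its closed absolutely convex cover, taken in the completion. So $\tau$ belongs to the $k$-quasi-completion, and Remark \ref{rem:kernel} applies.
\end{proof}

\part{Ghost forms on nuclear spaces}

\section{A graph of rays and bridges}

The weights of section \ref{sec:schwartz} had to grow polynomially, apart from their jump, in order to be absorbed by the factor $2^{-k/2}$. Nuclearity asks for much faster growth. We therefore replace Davie's estimates by exact cancellations.

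\subsection{The graph and its tests}

Let $\Sigma$ be the set of $6$-tuples $\sigma=(\sigma_1<\dots<\sigma_6)$ of positive integers. Let $\mathcal B$ be the set of all $b=(\sigma,\sigma',\gamma_1,\gamma_2,r)$, where $\sigma\ne\sigma'$ are in $\Sigma$, $r\in\N$, and $\gamma_1,\gamma_2$ are integers with $\max(\sigma_6,\sigma'_6)<\gamma_1<\gamma_2$. Fix an injection $b\mapsto k(b)$ of $\mathcal B$ into $\N$.

\begin{definition}
The vertex set $V$ consists of distinct points $x_{\sigma,k}$ ($\sigma\in\Sigma$, $k\in\N$) and $y_b,y'_b$ ($b\in\mathcal B$). Each edge carries a pair of \emph{levels}.
\begin{itemize}
\item The \emph{ray} $\sigma$ has the edges $\{x_{\sigma,k},x_{\sigma,k+1}\}$. Their levels are $(\sigma_1,\sigma_2)$ if $k$ is even and $(\sigma_3,\sigma_4)$ if $k$ is odd.
\item The \emph{bridge} $b=(\sigma,\sigma',\gamma_1,\gamma_2,r)$ has the three edges
\[
\{x_{\sigma,k(b)},y_b\},\qquad\{y_b,y'_b\},\qquad\{y'_b,x_{\sigma',k(b)}\}.
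\]
Their levels are respectively $(\sigma_5,\sigma_6)$, $(\gamma_1,\gamma_2)$ and $(\sigma'_5,\sigma'_6)$.
\end{itemize}
We fix an orientation of each edge.
\end{definition}

Each vertex lies on at least one and at most three edges, because $k(b)$ determines $b$. Let $z_x$ and $z_x^*$ be the unit vectors and the coordinate forms of $\C^V$.

\begin{definition}
An oriented edge $(x,y)$ carries two \emph{tests} $t^+$ and $t^-$. Their levels $\ell(t^+)$ and $\ell(t^-)$ are the first and the second level of the edge, and we set
\[
v_{t^\pm}=z_x\pm z_y,\qquad f_{t^\pm}=z_x^*\mp z_y^*.
\]
The \emph{class} of a test is $i$ if its level was defined as $\sigma_i$ or $\sigma_i'$, and $6+i$ if it was defined as $\gamma_i$. Two distinct tests $s,t$ are \emph{neighbours}, written $s\sim t$, if their edges have a common vertex. We fix an injection $\nu$ of the set of tests into $\N$.
\end{definition}

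The following facts are read off from the definitions.
\begin{itemize}
\item A test has at most $9$ neighbours, and the two tests of an edge are neighbours.
\item Neighbours have different levels, and their levels are in the same order as their classes. We speak of \emph{lower} and \emph{higher} neighbours.
\item One has $|f_s(v_t)|\le2$, and $f_s(v_t)=0$ unless $s\sim t$. In particular $f_t(v_t)=0$.
\end{itemize}
For each oriented edge $(x,y)$, expanding gives the identity
\begin{equation}\label{eq:edge}
v_{t^+}\otimes f_{t^+}+v_{t^-}\otimes f_{t^-}=2\,(z_x\otimes z_x^*-z_y\otimes z_y^*).
\end{equation}

\begin{definition}
Let $(m,C)$ be a control.
\begin{itemize}
\item A test $t$ is \emph{$m$-isolated} if $\ell(t)>m(0)$ and, for each $s\sim t$,
\[
\max(\ell(s),\ell(t))>m\big(\min(\ell(s),\ell(t))\big).
\]
\item A ray $\sigma$ is \emph{$m$-sparse} if $\sigma_1>m(0)$ and $\sigma_{i+1}>m(\sigma_i)$ for $1\le i\le5$.
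\item A bridge is \emph{$m$-sparse} if its two rays are, and if $\gamma_1>m(\max(\sigma_6,\sigma'_6))$ and $\gamma_2>m(\gamma_1)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sparse}
Every test on an $m$-sparse ray or bridge is $m$-isolated.
\end{lemma}

\begin{proof}
A test on the ray $\sigma$ and its neighbours have their levels among the $\sigma_i$. This remains true when a bridge is attached next to the test, whether or not that bridge is sparse. For two neighbours of which one lies on a bridge $b$, both levels belong to $\{\sigma_1,\dots,\sigma_6,\gamma_1,\gamma_2\}$ or both belong to $\{\sigma'_1,\dots,\sigma'_6,\gamma_1,\gamma_2\}$. In all cases the two levels are distinct terms of an increasing list, whose first term exceeds $m(0)$ and in which each further term exceeds the value of $m$ at the previous one. We conclude since $m$ is non-decreasing.
\end{proof}

\subsection{A criterion for a ghost form}

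\begin{proposition}\label{prop:criterion}
Let $E$ be a Fr\'echet space with vectors $z_x\in E$ and forms $z_x^*\in E'$, $x\in V$, such that $z_x^*(z_y)=\delta_{xy}$. Define $v_t\in E$ and $f_t\in E'$ by the formulas above, and assume the following.
\begin{enumerate}
\item[(H1)] For every control $(m,C)$, every $T\in H(m,C)$ and every $m$-isolated test $t$ with $\nu(t)\ge m(\ell(t))$,
\[
|f_t(Tv_t)|\le18\,C_{\ell(t)}2^{-\nu(t)}.
\]
\item[(H2)] If $\sigma\in\Sigma$ and $q<\sigma_1$, then $\|z_{x_{\sigma,k}}\|_q\,\|z^*_{x_{\sigma,k}}\|^*_{\sigma_6}\to0$ as $k\to\infty$.
\end{enumerate}
Then $E$ carries a ghost form.
\end{proposition}

\begin{proof}
Write $T_x=z_x^*(Tz_x)=\langle z_x\otimes z_x^*,T\rangle$. Fix a control $(m,C)$. Suppose that the two tests of an edge $(x,y)$ are $m$-isolated, that their levels are at most $L$, and that $\nu(t^\pm)\ge m(L)$. By \eqref{eq:edge} and (H1),
\begin{equation}\label{eq:link}
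|T_x-T_y|\le9\,C_L\big(2^{-\nu(t^+)}+2^{-\nu(t^-)}\big)\qquad(T\in H(m,C)).
\end{equation}

\step{1}{The limit along a sparse ray.}
Let $\sigma$ be $m$-sparse. By Lemma \ref{lem:sparse} and the injectivity of $\nu$, the estimate \eqref{eq:link} holds with $L=\sigma_6$ for all but finitely many edges of this ray. Its right-hand sides are summable. Hence
\[
\tau_\sigma(T)=\lim_kT_{x_{\sigma,k}}
\]
exists, uniformly for $T\in H(m,C)$.

\step{2}{Two sparse rays give the same limit.}
Let $\sigma\ne\sigma'$ be $m$-sparse. Choose $\gamma_1,\gamma_2$ so that the bridges $b_r=(\sigma,\sigma',\gamma_1,\gamma_2,r)$ are $m$-sparse. When $r\to\infty$, the integer $k(b_r)$ tends to infinity, and so do the values of $\nu$ at the six tests of $b_r$. For large $r$ we can apply \eqref{eq:link} to the three edges of $b_r$, with the fixed bound $L=\gamma_2$. We obtain
\[
T_{x_{\sigma,k(b_r)}}-T_{x_{\sigma',k(b_r)}}\longrightarrow0\qquad(T\in H(m,C)).
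\]
Thus $\tau_\sigma=\tau_{\sigma'}$ on $H(m,C)$.

\step{3}{Conclusion.}
For $T\in L(E)$, choose a control with $T\in H(m,C)$ and an $m$-sparse ray $\sigma$. Put $\tau(T)=\tau_\sigma(T)$. If $(m',C')$ and $\sigma'$ is another choice, take a ray $\sigma''$ which is $\max(m,m')$-sparse. It is sparse for both controls, so Step 2 gives $\tau_\sigma(T)=\tau_{\sigma''}(T)=\tau_{\sigma'}(T)$. Thus $\tau$ is well defined. It is linear, because finitely many operators lie in a common $H(m,C)$. By Step 1 it is a uniform limit of tensors on each $H(m,C)$, and $\tau(\id)=1$.

Finally let $T=\varphi(\cdot)\eta$ with $\|\varphi\|_q^*<\infty$. We may compute $\tau(T)$ on a sparse ray with $\sigma_1>q$. Along this ray,
\[
|T_x|\le\|\varphi\|^*_q\,\|\eta\|_{\sigma_6}\,\|z_x\|_q\,\|z_x^*\|^*_{\sigma_6},
\]
which tends to $0$ by (H2). So $\tau$ vanishes on $F(E)$.
\end{proof}

\section{Subspaces and quotients of nuclear K\"othe spaces}

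Let $\Lambda$ be an infinite dimensional nuclear Fr\'echet space with a basis $(e_j)$ and a continuous norm. By the Dynin--Mityagin theorem and the Grothendieck--Pietsch criterion \cite[\S28]{MV}, its topology is given by increasing norms
\[
\Big\|\sum_j\xi_je_j\Big\|_n=\sum_j|\xi_j|\,\|e_j\|_n,\qquad\text{with}\quad\sum_j\frac{\|e_j\|_n}{\|e_j\|_{n+1}}<\infty .
\]
We choose pairwise disjoint infinite sets $J_t$ of indices, one for each test $t$. The ratios $\|e_j\|_{n+1}/\|e_j\|_n$ tend to infinity with $j$. So, given $\delta>0$ and $R>0$, there is a non-zero multiple $b_t$ of some $e_j$, $j\in J_t$, with
\begin{equation}\label{eq:jump}
\|b_t\|_{\ell(t)-1}\le\delta,\qquad\|b_t\|_{\ell(t)}\ge R.
\end{equation}
Once the $b_t$ are chosen, we write $b_t^*$ for the corresponding multiples of the coefficient forms, so that $b_s^*(b_t)=\delta_{st}$. Then
\begin{equation}\label{eq:l1}
\sum_t|b_t^*(\xi)|\,\|b_t\|_n\le\|\xi\|_n\qquad(\xi\in\Lambda).
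\end{equation}

\subsection{A subspace}

\begin{lemma}\label{lem:sub}
Some closed subspace of $\Lambda$ satisfies the assumptions of Proposition \ref{prop:criterion}.
\end{lemma}

\begin{proof}
\step{1}{Construction.}
Using \eqref{eq:jump}, we choose the vectors $b_t$ class by class, from class $1$ to class $8$, so that
\begin{equation}\label{eq:choiceS}
\|b_t\|_{\ell(t)-1}\le1,\qquad
\|b_t\|_{\ell(t)}\ge2^{\nu(t)}\Big(1+\sum_{s\sim t,\ \ell(s)<\ell(t)}\|b_s\|_{\nu(t)}\Big).
\end{equation}
For a finitely supported $z\in\C^V$, put $Jz=\sum_tf_t(z)b_t$, which is a finite sum. Each coordinate $z_x^*$ is, up to sign, half the sum or half the difference of the forms $f_{t^+}$ and $f_{t^-}$ of any edge at $x$. So $J$ is injective. We identify $z$ with $Jz$, and we let $E$ be the closure in $\Lambda$ of the finitely supported vectors.

The form $f_t$ extends continuously to $E$ as the restriction of $b_t^*$. Hence each $z_x^*$ extends too, and the linear relations between these forms persist by density. By the definition of $J$ and by \eqref{eq:l1},
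\begin{equation}\label{eq:normsS}
\|v_t\|_n\le2\sum_{s\sim t}\|b_s\|_n,\qquad\|f_t\|_n^*\le\frac1{\|b_t\|_n}.
\end{equation}
The vector $b_t$ itself does not appear in the first sum, because $f_t(v_t)=0$.

\step{2}{Proof of (H1).}
Let $t$ be $m$-isolated, put $\ell=\ell(t)$, and assume $\nu(t)\ge m(\ell)$. A higher neighbour $s$ has $\ell(s)>m(\ell)$, so $\|b_s\|_{m(\ell)}\le1$. A lower neighbour $s$ has $\|b_s\|_{m(\ell)}\le\|b_s\|_{\nu(t)}$. There are at most $9$ neighbours, so \eqref{eq:choiceS} and \eqref{eq:normsS} give
\[
\|v_t\|_{m(\ell)}\le18\cdot2^{-\nu(t)}\|b_t\|_\ell.
\]
For $T\in H(m,C)$ we get
\[
|f_t(Tv_t)|\le\frac{C_\ell\|v_t\|_{m(\ell)}}{\|b_t\|_\ell}\le18\,C_\ell2^{-\nu(t)}.
\]

\step{3}{Proof of (H2).}
Let $x=x_{\sigma,k}$ and $q<\sigma_1$. At most six tests have an edge containing $x$, and their levels exceed $q$. Hence $\|z_x\|_q\le6$. If $t^\pm$ are the tests of the edge $\{x_{\sigma,k},x_{\sigma,k+1}\}$, their levels are at most $\sigma_6$, so
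\[
\|z_x^*\|^*_{\sigma_6}\le\tfrac12\big(2^{-\nu(t^+)}+2^{-\nu(t^-)}\big).
\]
This tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{A quotient}

\begin{lemma}\label{lem:quot}
Some quotient of $\Lambda$ by a closed subspace satisfies the assumptions of Proposition \ref{prop:criterion}.
\end{lemma}

\begin{proof}
\step{1}{Construction.}
This time we choose the vectors $b_t$ from class $8$ down to class $1$, so that
\begin{equation}\label{eq:choiceQ}
\begin{gathered}
\|b_t\|_{\ell(t)}\ge1,\\
\|b_t\|_{\ell(t)-1}\le2^{-\nu(t)}\min\Big(\{1\}\cup\{\|b_s\|_0:\ s\sim t,\ \ell(s)>\ell(t)\}\Big).
\end{gathered}
\end{equation}
Define $Q:\Lambda\to\C^V$ by $Q\xi=\sum_tb_t^*(\xi)v_t$. Each coordinate of this sum has at most six terms, so $Q$ is continuous for the product topology. Let $E=\Lambda/\ker Q$, with the quotient seminorms, and identify it with $Q(\Lambda)$.

The coordinates $z_x^*$ are continuous on $E$. We have $v_t=Qb_t\in E$. Each $z_x$ is, up to sign, half the sum or half the difference of the vectors $v_{t^+}$ and $v_{t^-}$ of any edge at $x$, so $z_x\in E$. Since $f_t(Q\xi)=\sum_{s\sim t}b_s^*(\xi)f_t(v_s)$, the inequality \eqref{eq:l1} gives
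\begin{equation}\label{eq:normsQ}
\|v_t\|_n\le\|b_t\|_n,\qquad\|f_t\|_n^*\le\frac2{\min_{s\sim t}\|b_s\|_n}.
\end{equation}

\step{2}{Proof of (H1).}
Let $t$ be $m$-isolated. Let $n$ be the largest level of a lower neighbour of $t$, or $n=0$ if there is none. In both cases $n\le m(n)<\ell(t)$. A lower neighbour $s$ has $\|b_s\|_n\ge1$, and a higher one has $\|b_s\|_n\ge\|b_s\|_0$. By \eqref{eq:choiceQ},
\[
\|v_t\|_{m(n)}\le\|b_t\|_{\ell(t)-1}\le2^{-\nu(t)}\min_{s\sim t}\|b_s\|_n.
\]
For $T\in H(m,C)$, \eqref{eq:normsQ} now gives $|f_t(Tv_t)|\le2C_n2^{-\nu(t)}\le2C_{\ell(t)}2^{-\nu(t)}$.

\step{3}{Proof of (H2).}
Let $x=x_{\sigma,k}$ and $q<\sigma_1$. Every test $s$ whose edge contains $x$ has level at most $\sigma_6$, so $\|b_s\|_{\sigma_6}\ge1$. By \eqref{eq:l1}, $\|z_x^*\|^*_{\sigma_6}\le1$. If $t^\pm$ are the tests of the edge $\{x_{\sigma,k},x_{\sigma,k+1}\}$, their levels exceed $q$, so
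\[
\|z_x\|_q\le\tfrac12\big(2^{-\nu(t^+)}+2^{-\nu(t^-)}\big).
\]
This tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Consequences for nuclear spaces}

\begin{theorem}\label{thm:nuclear}
Every infinite dimensional nuclear Fr\'echet space with a basis and a continuous norm, and in particular $s$, has a closed subspace and a quotient which carry a ghost form. Each of them is a nuclear Fr\'echet space $E$ with the following properties.
\begin{enumerate}
\item $E$ fails the bounded, the strict and the bornological approximation properties.
\item The canonical map from the completion of $E\otimes_\gamma E'_c$ to $E\eps E'_c$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The ghost forms come from Lemmas \ref{lem:sub} and \ref{lem:quot} and Proposition \ref{prop:criterion}. Closed subspaces and quotients of nuclear Fr\'echet spaces are nuclear Fr\'echet spaces, hence Montel. We conclude by Proposition \ref{prop:ghost} and Remark \ref{rem:kernel}.
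\end{proof}

To pass to arbitrary Fr\'echet spaces, we use a theorem of Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR} (see also \cite{BD}): \emph{a Fr\'echet space which is isomorphic neither to a Banach space nor to the product of a Banach space with $\C^\N$ has an infinite dimensional closed nuclear subspace with a basis and a continuous norm.}

\begin{corollary}\label{cor:char}
For a Fr\'echet space $X$, the following are equivalent.
\begin{enumerate}
\item Every closed nuclear subspace of $X$ has the bounded approximation property.
\item Every closed nuclear subspace of $X$ has the strict approximation property.
\item $X$ is isomorphic to $B$ or to $B\times\C^\N$ for some Banach space $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
We already noted that (1) implies (2). By the theorem just quoted and Theorem \ref{thm:nuclear}, (2) implies (3).

Assume (3), and let $Y$ be a closed nuclear subspace of $B\times\C^\N$. We use the seminorms $\|(y,\xi)\|_n=\|y\|_B+\sum_{i<n}|\xi_i|$. By nuclearity there is $n$ such that the unit ball of $\|\cdot\|_n$ in $Y$ is precompact for $\|\cdot\|_0$. The two seminorms agree on the finite codimensional subspace of $Y$ where $\xi_0=\dots=\xi_{n-1}=0$. By Riesz's theorem, the projection of this subspace to $B$ is finite dimensional, and hence so is the projection of $Y$. Thus $Y$ is isomorphic to a closed subspace of $\C^\N$. It is therefore finite dimensional or isomorphic to $\C^\N$, and (1) follows.
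\end{proof}

\section{Conclusion}

The stereotype approximation property is strictly stronger than the classical one, already for Fr\'echet--Schwartz spaces and their duals. The obstruction is an element of the $k$-quasi-completed tensor product which is invisible in the $\varepsilon$-product. For nuclear Fr\'echet spaces, such elements occur in the full completion, and they exclude every transfinite iteration of bounded approximations.

Two special cases of the original question are not decided here. The space of Theorem \ref{thm:main} is not normable, and we do not know whether the two properties coincide for Banach spaces. The ghost forms of Theorem \ref{thm:nuclear} are limits along rays which depend on the control, and we have not shown them to be sequential. So we do not know whether every nuclear Fr\'echet space has the stereotype approximation property. By Proposition \ref{prop:ghost}, a sequential ghost form on such a space would show that this is not the case.

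\section{Appendix}

We recall Davie's probabilistic argument \cite{Da}.

\begin{proof}[Proof of Lemma \ref{lem:davie}]
Let $\theta_1,\dots,\theta_N$ be independent centred real random variables with $|\theta_j|\le2$, and let $a_j$ be complex numbers with $|a_j|\le1$. Hoeffding's inequality \cite{Ho}, applied to the real and imaginary parts, gives
\[
\mathbb P\Big(\Big|\sum_j\theta_ja_j\Big|>t\Big)\le4\exp\Big(-\frac{t^2}{16N}\Big).
\]
So, for any $R$ families $(a_j)$, there is an outcome for which all the $R$ sums have modulus at most $t=4\sqrt{N\log(5R)}$.

For \eqref{eq:D1}, index the variables by the $N=3d_k$ characters $\chi$ of $G_k$. Let $\theta_\chi$ equal $2$ with probability $1/3$ and $-1$ with probability $2/3$. Take the $R=3d_k$ families $(\chi(g))_\chi$, $g\in G_k$, and fix an outcome as above. If $r$ of the $\theta_\chi$ equal $2$, the sum at $g=0$ is $3(r-d_k)$, so $|r-d_k|\le t/3$. We change $|r-d_k|$ of the values so that exactly $d_k$ of them equal $2$. Each sum changes by at most $t$. We call $\chi^k_j$ the characters with value $2$, and $\psi^k_j$ the others. The left-hand side of \eqref{eq:D1} is then at most $2t$.

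For \eqref{eq:D2}, take $N=d_k$ independent uniform signs and the $R=|G_k||G_{k-1}|\le9\cdot4^k$ families $(\chi^k_j(g)\psi^{k-1}_j(h))_j$. In both cases $2t\le c\sqrt{(k+1)d_k}$ for an absolute constant $c$.
\end{proof}

\end{document}
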